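\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newcommand{\om}{\omega}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\nb}{\operatorname{Nbase}}
\newcommand{\gr}{\operatorname{Graph}}
\newcommand{\cmp}[1]{{#1}^{\mathsf c}}
\newcommand{\cof}{(\om_{\rm cof})^\om}
\newcommand{\xx}{\mathcal X}
\newcommand{\yy}{\mathcal Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\RR}{\mathcal R}

\title{Continuous degrees, graph-cototality and separation axioms}
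\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara, Ng and Pauly identified the cototal enumeration degrees with the degrees of points in computably $G_\delta$ spaces. We refine this to a characterization of the graph-cototal degrees by a condition that all computable metric spaces satisfy. Hence every continuous degree is graph-cototal, which settles a question of J.~Miller. In fact, the Hilbert cube is the union of two subspaces that embed computably into the $\om$-power of the cofinite space. We also separate the $T_1$, $T_2$, $T_{2.5}$ and submetrizable degrees by quasi-minimal points of effective quasi-Polish spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

A point of a second-countable $T_0$ space has an enumeration degree, namely that of the set of indices of its basic neighborhoods. Miller \cite{Miller} studied the degrees that arise in computable metric spaces, the \emph{continuous degrees}, and proved that some are not total. Kihara, Ng and Pauly \cite{KNP} extended this approach to non-metrizable spaces. Two groups of results are central to their work, and we strengthen both.

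The first concerns cototality. Andrews et al.\ \cite{cototal} proved that continuous degrees are cototal, and that the graph-cototal degrees form a proper subclass of the cototal degrees. In \cite{KNP}, the cototal degrees are characterized as the degrees of points in computably $G_\delta$ spaces, which explains the first of these facts. Whether the continuous degrees lie in the smaller class was left open. This is Miller's question, recorded as \cite[Question 5]{KNP}. Topologically, it asks whether countably many subspaces of $\cof$ can cover the Hilbert cube. The partial results pointed to a counterexample: some continuous degree is neither telograph-cototal nor cylinder-cototal \cite{KNP}.

The second group concerns separation axioms. Given countably many spaces satisfying one axiom, one looks for a point in a fixed space satisfying the next weaker axiom whose degree is not realized in any of them. A stronger demand is \emph{quasi-minimality}: the point should compute no noncomputable point of those spaces. In \cite{KNP}, quasi-minimality is achieved for $T_0$ against $T_1$, and for $T_1$ against \emph{effective} $T_2$ spaces. The weaker separation is achieved for $T_2$ against $T_{2.5}$.

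Jacobsen-Grocott \cite{JG} went further. He obtained quasi-minimality against arbitrary $T_2$ spaces in the cocylinder space, and against $T_{2.5}$ spaces in the $\om$-power of the Golomb space. Neither of these spaces is quasi-Polish. With quasi-Polish witnesses, he obtained the weaker separation for $T_2$ against $T_{2.5}$, and for $T_{2.5}$ against submetrizable spaces. These results answer Questions 1--4 of \cite{KNP}.

\subsection{Summary}

In Section \ref{sec:zoo}, we consider spaces in which every open set is effectively a union of closed sets $F_0,F_1,\dots$, where only consecutive sets may meet. We call them \emph{computably chain-$G_\delta$}. Our main results are the following.

\begin{itemize}
\item Every computably chain-$G_\delta$ space is the union of two subspaces that embed computably into $\cof$ (Theorem \ref{thm:two}).
\item The graph-cototal degrees are exactly the degrees of points in such spaces (Theorem \ref{thm:char}).
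\item Every continuous degree is graph-cototal (Theorem \ref{thm:cont}).
\end{itemize}

In Section \ref{sec:further}, we obtain quasi-minimality and a quasi-Polish witness simultaneously at three consecutive levels.

\begin{itemize}
\item Let $(P,Q)$ be $(T_1,T_2)$, $(T_2,T_{2.5})$ or $(T_{2.5},\text{submetrizable})$. There is an effective quasi-Polish $P$ space that contains a point of nonzero $\TT$-quasi-minimal degree for every countable collection $\TT$ of $Q$ spaces (Theorems \ref{thm:T1}, \ref{thm:T2} and \ref{thm:T25}).
\end{itemize}

To our knowledge, the last case is new even without the quasi-Polish requirement. We also answer Questions 6--9 of \cite{KNP}, in this order.

\begin{itemize}
\item No non-total continuous degree is $n$-cylinder-cototal for any $n$ (Theorem \ref{thm:principal}).
\item Every countable Turing ideal is the cospectrum of a graph-cototal degree (Theorem \ref{thm:ideal}).
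\item Some effective quasi-Polish submetrizable space has a point of non-cototal degree (Theorem \ref{thm:noncototal}).
\item No quasi-Polish $T_1$ space realizes all cototal degrees (Theorem \ref{thm:sober}).
\end{itemize}

\subsection{Structure of the article}

Sections \ref{sec:zoo} and \ref{sec:further} contain definitions, statements and discussion. Each theorem is restated, numbered and proved in Section \ref{sec:zoo-proofs} or \ref{sec:further-proofs}. The solution of Miller's problem is entirely in Section \ref{sec:main-proof}.

\section{Preliminaries}

\subsection{Notations}

We write $\cmp A$ for the complement of $A$, and $A\oplus B=\{2n:n\in A\}\cup\{2n+1:n\in B\}$. Strings are elements of $\om^{<\om}$, with prefix order $\preceq$ and concatenation $\sigma\fr\tau$. A \emph{cylinder} is a set $[\sigma]=\{f\in\om^\om:\sigma\prec f\}$. We put
\[U_{\sigma,m}=\bigcup_{k\geq m}[\sigma\fr k].\]
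The set of eventually zero elements of $\om^\om$ is denoted by $H_0$.

\subsection{General topology}

A space is $T_{2.5}$ if distinct points have neighborhoods with disjoint closures. It is \emph{submetrizable} if it has a coarser metrizable topology. It is a \emph{$G_\delta$-space} if all its open sets are $F_\sigma$; a $T_0$ space with this property is $T_1$. A nonempty space is \emph{irreducible} if any two nonempty open sets meet. A $T_0$ space is \emph{sober} if every irreducible closed subspace is the closure of a point. Hausdorff spaces are sober.

\begin{fact}[Kuratowski--Ulam; {\cite[Theorem 8.41]{Kechris}}]\label{fact:KU}
If $X,Y$ are Polish and $M\subseteq X\times Y$ is meager, then the section $M_x$ is meager for comeager many $x$.
\end{fact}

\begin{fact}[{\cite[Section 4.3]{Engelking}}]\label{fact:ext}
A continuous real function on a dense subset of a topological space extends continuously to a $G_\delta$ subset of that space.
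\end{fact}

\subsection{Computability theory}

An \emph{enumeration operator} is a c.e.\ set $\Phi$ of pairs $\langle n,D\rangle$ with $D$ finite. It acts by $\Phi(B)=\{n:(\exists D\subseteq B)\,\langle n,D\rangle\in\Phi\}$. We write $A\leq_eB$ if $A=\Phi(B)$ for some $\Phi$, and ``degree'' means $\leq_e$-degree. A degree is
\begin{itemize}
\item \emph{total} if it contains a set $Z\oplus\cmp Z$;
\item \emph{cototal} if it contains a set $B$ with $B\leq_e\cmp B$;
\item \emph{graph-cototal} if it contains $\cmp{\gr(g)}$ for some $g\in\om^\om$;
\item \emph{cylinder-cototal} if it contains $\{\sigma:\sigma\not\prec g\}$ for some $g\in\om^\om$.
\end{itemize}
A join of $n$ cylinder-cototal degrees is \emph{$n$-cylinder-cototal}. Such degrees are graph-cototal, and graph-cototal degrees are cototal \cite{KNP}. The \emph{cospectrum} of the degree of $A$ is the Turing ideal $\{Z:Z\oplus\cmp Z\leq_eA\}$.

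\subsection{Represented spaces}

We use the terminology of \cite{KNP}. A \emph{represented cb$_0$ space} is a $T_0$ space $\xx$ with an enumerated subbasis $(\beta_e)_{e\in\om}$. The degree of $x\in\xx$ is that of $\nb(x)=\{e:x\in\beta_e\}$, and such degrees are called \emph{$\xx$-degrees}. Subspaces and powers carry the obvious subbases.

A \emph{c.e.\ open set} is the union of a c.e.\ family of finite intersections of subbasic sets. Its complement is a \emph{$\Pi^0_1$ set}. A map $g$ is \emph{computable} if one enumeration operator sends $\nb(x)$ to $\nb(g(x))$ for all $x$. A \emph{computable embedding} is a computable injection whose inverse is computable on its range.

The space $\cof$ is the set $\om^\om$ with subbasis $\{g:g(n)\neq m\}$, so that $\nb(g)=\cmp{\gr(g)}$. The \emph{cocylinder space} is the set $\om^\om$ with the complements of cylinders as a subbasis. Its degrees are the cylinder-cototal ones. A computable metric space is represented by its rational balls. The \emph{continuous degrees} are the degrees of points in such spaces, or equivalently in $[0,1]^\om$.

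\begin{fact}[Miller \cite{Miller}]\label{fact:Miller}
Non-total continuous degrees exist. The cospectrum of each is a Scott ideal, and in particular is not principal.
\end{fact}

\subsection{Quasi-Polish spaces}

A nonempty $T_0$ space is quasi-Polish if and only if it is a continuous open image of $\om^\om$, and every quasi-Polish space is sober \cite{deBrecht}. A represented cb$_0$ space is \emph{effective quasi-Polish} if it is the image of $\om^\om$ under a computable map that sends cylinders to uniformly c.e.\ open sets; see \cite{HRSS,dBPS}.

\section{Cototal degrees in the enumeration degree zoo}\label{sec:zoo}

\subsection{Degrees of points: chain-$G_\delta$ topology}

In a computably $G_\delta$ space, each c.e.\ open set is effectively a union of $\Pi^0_1$ sets. We restrict the way these sets overlap.

\begin{definition}
A sequence $(F_j)_{j\in\om}$ of possibly empty sets is a \emph{chain} if $F_j\cap F_k=\emptyset$ whenever $|j-k|\geq2$. A represented cb$_0$ space is \emph{computably chain-$G_\delta$} if, from an index of a c.e.\ open set $V$, one can compute indices of a chain of $\Pi^0_1$ sets with union $V$. It is \emph{computably disjoint-$G_\delta$} if this can be done with pairwise disjoint sets.
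\end{definition}

These conditions are topologically far apart. The unit interval satisfies the first. It fails the second, by Sierpi\'nski's theorem that a continuum has no nontrivial countable partition into closed sets \cite[Theorem 6.1.27]{Engelking}. Nevertheless, cutting a space into two pieces removes the difference.

\begin{theorem*}[Theorem \ref{thm:two}]
Every computably chain-$G_\delta$ space is the union of two subspaces, each of which embeds computably into $\cof$.
\end{theorem*}

This yields the graph-cototal counterpart of the $G_\delta$ characterization in \cite{KNP}.

\begin{theorem*}[Theorem \ref{thm:char}]
The following are equivalent for a degree $\mathbf d$.
\begin{enumerate}
\item $\mathbf d$ is graph-cototal.
\item $\mathbf d$ is an $\xx$-degree for a computably disjoint-$G_\delta$ space $\xx$.
\item $\mathbf d$ is an $\xx$-degree for a computably chain-$G_\delta$ space $\xx$.
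\end{enumerate}
\end{theorem*}

Some restriction on overlaps is necessary, since not every cototal degree is graph-cototal \cite{cototal}.

\subsection{Degrees of points: metrizable topology}

An open subset of a metric space is the union of a chain of closed annuli. Miller's question is therefore answered as follows.

\begin{theorem*}[Theorem \ref{thm:cont}]
Every computable metric space is computably chain-$G_\delta$. Hence every continuous degree is graph-cototal, and every separable metrizable space is the union of two subspaces that embed into $\cof$.
\end{theorem*}

The number two is optimal, because Sierpi\'nski's theorem makes every continuous map $[0,1]\to\cof$ constant. Nor can the graph-cototal degrees be replaced by a finite level of the cylinder-cototal hierarchy.

\begin{theorem*}[Theorem \ref{thm:principal}]
The cospectrum of an $n$-cylinder-cototal degree is principal. Hence no non-total continuous degree is $n$-cylinder-cototal for any $n$.
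\end{theorem*}

For graph-cototal degrees, there is no restriction on the cospectrum.

\begin{theorem*}[Theorem \ref{thm:ideal}]
Every countable Turing ideal is the cospectrum of a graph-cototal degree.
\end{theorem*}

\subsection{Quasi-Polish topology}

If metrizability is weakened to submetrizability, even cototality can fail in an effective quasi-Polish space. We use a version of the pointed irrational extension of the line \cite{SS}.

\begin{example}\label{exa:E}
Let $\EE=\om^\om\cup\om^{<\om}$. Each point $x$ has a neighborhood basis $(N_m(x))_{m\in\om}$, where
\[N_m(f)=[f\upto m]\quad(f\in\om^\om),\qquad N_m(\sigma)=\{\sigma\}\cup U_{\sigma,m}\quad(\sigma\in\om^{<\om}).\]
Here and in the later examples, the space is represented by the natural enumeration of the countably many sets $N_m(x)$.

Define $\iota\colon\EE\to2^\om$ by replacing each entry $k$ with $0^k1$, and appending $0^\om$ if the input is finite. This is a continuous injection, so $\EE$ and $\EE^\om$ are submetrizable.
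\end{example}

\begin{theorem*}[Theorem \ref{thm:noncototal}]
The submetrizable space $\EE^\om$ is effective quasi-Polish and is not a countable union of $G_\delta$-spaces. It has a point of non-cototal degree.
\end{theorem*}

\section{Further separation results}\label{sec:further}

Throughout, $\TT$ is a collection of represented cb$_0$ spaces, on which no effectivity is assumed. A degree $\mathbf d$ is \emph{$\TT$-quasi-minimal} if, for every $\yy\in\TT$, each $\yy$-degree below $\mathbf d$ is $\mathbf 0$. We must take $\TT$ countable, since every degree is realized in some submetrizable space \cite{KNP}.

\subsection{$T_1$-degrees which are $T_2$-quasi-minimal}

\begin{example}
The space $\KK$ consists of $\om^\om$, with $N_m(f)=[f\upto m]$, and a new point $z_h$ for each $h\in H_0$, with
\[N_m(z_h)=\{z_h\}\cup\bigl(([h\upto m]\cup[0^m])\setminus\{h,0^\om\}\bigr).\]
\end{example}

\begin{theorem*}[Theorem \ref{thm:T1}]
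The space $\KK^\om$ is effective quasi-Polish and $T_1$. For every countable collection $\TT$ of $T_2$ spaces, there is a nonzero $\TT$-quasi-minimal $\KK^\om$-degree.
\end{theorem*}

Thus the effectivity assumption in the $T_2$-quasi-minimality theorem of \cite{KNP} can be dropped if the telophase space is replaced by $\KK$.

\subsection{$T_2$-degrees which are $T_{2.5}$-quasi-minimal}

The next space borrows the idea of Bing's countable connected space \cite{Bing}: one point is attached to two distant places.

\begin{example}
Let $(\sigma_i,\tau_i)_{i\in\om}$ effectively list all pairs of strings. The space $\WW$ consists of $\om^\om$, with $N_m(f)=[f\upto m]$, and new points $w_i$, with
\[N_m(w_i)=\{w_i\}\cup U_{\sigma_i\fr(2i),m}\cup U_{\tau_i\fr(2i+1),m}.\]
\end{example}

\begin{theorem*}[Theorem \ref{thm:T2}]
The space $\WW^\om$ is effective quasi-Polish and $T_2$. For every countable collection $\TT$ of $T_{2.5}$ spaces, there is a nonzero $\TT$-quasi-minimal $\WW^\om$-degree.
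\end{theorem*}

\subsection{$T_{2.5}$-degrees which are submetrizable-quasi-minimal}

We glue copies of $\EE$ along a tree and add a point at infinity. The alternation of open and closed layers comes from Roy's lattice space \cite{Roy}, of which \cite{KNP} gives a different quasi-Polish variant.

\begin{example}
Let $T$ be the set of finite sequences of nonempty strings. Write $s*\sigma$ for $s\in T$ with one more term $\sigma$. The space $\RR$ consists of a point $\infty$ and, for each $t\in T$, a point $j_t$ and the set $B_t=\{t\}\times\om^\om$. Its basic neighborhoods are
\begin{align*}
N_m(t,f)&=\{t\}\times[f\upto m],\\
N_m(j_t)&=\{j_t\}\cup(\{t\}\times U_{\langle\rangle,m})\cup(\{s\}\times U_{\sigma,m})\qquad(t=s*\sigma),\\
N_m(\infty)&=\{\infty\}\cup\bigcup_{|t|\geq m}B_t\cup\{j_t:|t|>m\}.
\end{align*}
The last term in the second line is omitted when $t$ is empty.
\end{example}

\begin{theorem*}[Theorem \ref{thm:T25}]
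The space $\RR^\om$ is effective quasi-Polish and $T_{2.5}$. For every countable collection $\TT$ of submetrizable spaces, there is a nonzero $\TT$-quasi-minimal $\RR^\om$-degree.
\end{theorem*}

\subsection{Cototal degrees which are not quasi-Polish $T_1$}

The same method extends Jacobsen-Grocott's theorem on the cocylinder space \cite{JG} from Hausdorff spaces to sober $T_1$ spaces.

\begin{theorem*}[Theorem \ref{thm:sober}]
For every countable collection $\TT$ of sober $T_1$ spaces, there is a nonzero $\TT$-quasi-minimal cylinder-cototal degree. In particular, no quasi-Polish $T_1$ space realizes all cototal degrees.
\end{theorem*}

Hence the $G_\delta$-space of \cite{KNP} that realizes all cototal degrees has no quasi-Polish replacement.

\section{Proofs for Section \ref{sec:zoo}}\label{sec:zoo-proofs}

\subsection{Degrees of points: chain-$G_\delta$ and metrizable topology}\label{sec:main-proof}

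The even terms of a chain are pairwise disjoint, and so are the odd terms. This device is familiar from covering arguments. Applying it to each $\beta_n$ separately would cost one bit of advice for every $n$. Instead we nest the chains, so that a closed set chosen at a late stage also decides membership in all earlier subbasic sets. It then suffices to know one parity that occurs infinitely often.

\begin{theorem}\label{thm:two}
Every computably chain-$G_\delta$ space is the union of two subspaces, each of which embeds computably into $\cof$.
\end{theorem}

\begin{proof}
Let $\xx$ be such a space, with subbasis $(\beta_s)_{s\in\om}$.

\smallskip\noindent\emph{Construction.}
A \emph{label} is a pair $(a,J)$, where $a<2$ and $J$ has the form $\{j\}$ or $\{j,j+1\}$ with $j\in\om$. A \emph{node} is a finite sequence of labels. For each node $t$ we compute indices of a $\Pi^0_1$ set $C_t$ and a c.e.\ open set $V_t$, and we put $L_t=C_t\cap V_t$. These sets may be empty; the construction never tests this.

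For the empty node, let $C_t=V_t=\xx$. Given a node $t$ of length $s$, put
\[(C^0,V^0)=(C_t\setminus\beta_s,\ V_t),\qquad(C^1,V^1)=(C_t,\ V_t\cap\beta_s).\]
For $a<2$, compute a chain $(F^a_j)_j$ of $\Pi^0_1$ sets with union $V^a$, and let
\[A_{t,a,j}=C^a\cap F^a_j.\]
These sets are $\Pi^0_1$ in the whole space $\xx$, uniformly in $(t,a,j)$. For $a=0$ they form a chain with union $L_t\setminus\beta_s$. For $a=1$ they form a chain with union $L_t\cap\beta_s$. For $u=t\fr(a,J)$, define
\[(C_u,V_u)=\begin{cases}
\bigl(A_{t,a,j},\ \xx\setminus(A_{t,a,j-1}\cup A_{t,a,j+1})\bigr)&\text{if }J=\{j\},\\
\bigl(A_{t,a,j}\cap A_{t,a,j+1},\ \xx\bigr)&\text{if }J=\{j,j+1\},
\end{cases}\]
where $A_{t,a,-1}=\emptyset$. By the chain condition, $x\in L_u$ if and only if $\{j:x\in A_{t,a,j}\}=J$. Hence the sets $L_u$, for $u$ an immediate successor of $t$, partition $L_t$.

Each $x\in\xx$ therefore determines a unique infinite sequence of labels $(a_s(x),J_s(x))_{s\in\om}$ whose initial segments are the nodes $t$ with $x\in L_t$. Let $t_s(x)$ be its initial segment of length $s$. We have $a_s(x)=1$ if and only if $x\in\beta_s$. Moreover, for $|t|=s$,
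\begin{equation}\label{eq:block}
x\in A_{t,a,j}\iff t=t_s(x),\ a=a_s(x)\text{ and }j\in J_s(x).
\end{equation}

\smallskip\noindent\emph{The two subspaces.}
For $i<2$, call $s$ an \emph{$i$-stage of $x$} if $J_s(x)$ contains a number of parity $i$. That number is then unique. Let $\xx_i$ be the set of points with infinitely many $i$-stages. Every $s$ is a $0$-stage or a $1$-stage of $x$, so $\xx=\xx_0\cup\xx_1$.

Fix $i<2$. Let $I_n$ be the set of triples $(t,a_s,j)$, where $t=(a_r,J_r)_{r<s}$ is a node of any length $s$ and $a_s<2$, such that
\begin{enumerate}
\item[(i)] $j$ has parity $i$;
\item[(ii)] $J_r$ contains a number of parity $i$ for exactly $n$ values of $r<s$;
\item[(iii)] $a_n=1$.
\end{enumerate}
Condition (iii) makes sense because (ii) implies $n\leq s$. The sets $I_n$ are uniformly computable.

\begin{claim}
The sets $A_b$, for $b\in I_n$, are pairwise disjoint subsets of $\beta_n$, and they cover $\xx_i\cap\beta_n$.
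\end{claim}

Suppose that $b=(t,a,j)\in I_n$ and $x\in A_b$. By \eqref{eq:block}, (i) and (ii), the number $s=|t|$ is the $(n+1)$-st $i$-stage of $x$. So $x$ and $n$ determine $s$. They then determine $t$, $a$ and $j$, by \eqref{eq:block} and (i). This proves disjointness. By (iii) we have $a_n(x)=1$, so $x\in\beta_n$. Conversely, let $x\in\xx_i\cap\beta_n$. Take the $(n+1)$-st $i$-stage $s$ of $x$, and take $j\in J_s(x)$ of parity $i$. Then $b=(t_s(x),a_s(x),j)$ lies in $I_n$, and $x\in A_b$. This proves the claim.

\smallskip\noindent\emph{The embedding.}
Code triples by positive integers. For $x\in\xx_i$, the claim allows us to define $g_x\in\om^\om$ by
\[g_x(n)=\begin{cases}0&\text{if }x\notin\beta_n,\\
\text{the unique $b\in I_n$ with $x\in A_b$}&\text{if }x\in\beta_n.\end{cases}\]
Again by the claim, for all $n$ and all $b>0$,
\begin{align*}
g_x(n)\neq0&\iff x\in\beta_n,\\
g_x(n)\neq b&\iff b\notin I_n\text{ or }x\notin A_b.
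\end{align*}
The conditions on the right are uniformly c.e.\ open. So a single operator enumerates $\cmp{\gr(g_x)}$ from $\nb(x)$ for all $x\in\xx_i$. The first line gives a single operator in the other direction. Thus $x\mapsto g_x$ is a computable embedding of $\xx_i$ into $\cof$.
\end{proof}

\begin{theorem}\label{thm:char}
The following are equivalent for a degree $\mathbf d$.
\begin{enumerate}
\item $\mathbf d$ is graph-cototal.
\item $\mathbf d$ is an $\xx$-degree for a computably disjoint-$G_\delta$ space $\xx$.
\item $\mathbf d$ is an $\xx$-degree for a computably chain-$G_\delta$ space $\xx$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) follows from Theorem \ref{thm:two}. For (1)$\Rightarrow$(2), we show that $\cof$ is computably disjoint-$G_\delta$.

Let $V$ be c.e.\ open. Let $S$ be the set of strings $\sigma$ such that some basic set enumerated into $V$ within $|\sigma|$ steps mentions only coordinates below $|\sigma|$ and includes $[\sigma]$. Then $S$ is computable uniformly in an index of $V$. The cylinders of the $\preceq$-minimal elements of $S$ partition $V$, and cylinders are uniformly $\Pi^0_1$ in $\cof$. Padding with empty sets gives the required sequence.
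\end{proof}

\begin{theorem}\label{thm:cont}
Every computable metric space is computably chain-$G_\delta$. Hence every continuous degree is graph-cototal, and every separable metrizable space is the union of two subspaces that embed into $\cof$.
\end{theorem}

\begin{proof}
Write a c.e.\ open set effectively as $V=\bigcup_kB(c_k,r_k)$, where the $c_k$ belong to the distinguished dense sequence and the $r_k\geq0$ are rational. The function
\[\varphi(x)=\sum_k2^{-k-1}\min\{1,\max\{0,r_k-d(x,c_k)\}\}\]
is computable uniformly in an index of $V$. It takes values in $[0,1]$ and is positive exactly on $V$. So the sets $F_j=\varphi^{-1}[2^{-j-1},2^{-j}]$ form a uniformly $\Pi^0_1$ chain with union $V$.

The statement about degrees now follows from Theorem \ref{thm:char}. The last statement follows from Theorem \ref{thm:two} applied to $[0,1]^\om$, into which every separable metrizable space embeds.
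\end{proof}

\subsection{Cospectra}

Call a set \emph{consistent} if it includes no pair $\{2m,2m+1\}$. A consistent superset of $Z\oplus\cmp Z$ equals $Z\oplus\cmp Z$.

\begin{theorem}\label{thm:principal}
The cospectrum of an $n$-cylinder-cototal degree is principal. Hence no non-total continuous degree is $n$-cylinder-cototal for any $n$.
\end{theorem}

\begin{proof}
Let $A=\bigoplus_{k<n}A_k$, where $A_k=\{\sigma:\sigma\not\prec f_k\}$. Let $h$ be the join of those $f_k$ with $\gr(f_k)\leq_eA$; the empty join is computable. The Turing degree of $h$ lies in the cospectrum. Suppose that $\Phi(A)=Z\oplus\cmp Z$. We show that $Z\leq_Th$.

Let $Q$ be the $\Pi^0_1$ class, in Cantor space, of all $B=\bigoplus_{k<n}B_k$ such that $\Phi(B)$ is consistent and each $B_k\subseteq\om^{<\om}$ is closed under extension. Let $P=\{B\in Q:A\subseteq B\}$. This is a compact set containing $A$. If $B\in P$, then $\cmp{B_k}$ is a prefix-closed set of prefixes of $f_k$. So $B_k$ is either cofinite or equal to $A_k$. Hence $P$ is countable, and it has a point $B$ isolated by some clopen set $O$.

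By compactness, $B(m)=v$ if and only if there is a finite $D\subseteq A$ with
\[\{B'\in Q\cap O:D\subseteq B'\text{ and }B'(m)\neq v\}=\emptyset.\]
This condition is c.e.\ in $(D,m,v)$, so $B\oplus\cmp B\leq_eA$. If $B_k=A_k$, then $f_k\leq_TB$, and so $f_k$ is a component of $h$. All other $B_k$ are cofinite. Therefore $B\leq_Th$.

Finally, $\Phi(B)$ is a consistent superset of $\Phi(A)$, so it equals $Z\oplus\cmp Z$. Thus $Z\leq_TB\leq_Th$. The second assertion follows from Fact \ref{fact:Miller}.
\end{proof}

\begin{theorem}\label{thm:ideal}
Every countable Turing ideal is the cospectrum of a graph-cototal degree.
\end{theorem}

\begin{proof}
Let $\mathcal I=\{Z_n:n\in\om\}$ be the ideal. For $p\in\om^\om$, put
\[g_p(\langle n,m\rangle)=2p(n)+Z_n(m),\qquad A_p=\cmp{\gr(g_p)}.\]
For $v<2$, we have $Z_n(m)=v$ if and only if $\langle\langle n,m\rangle,2p(n)+1-v\rangle\in A_p$. So the cospectrum of $A_p$ includes $\mathcal I$. By the Baire category theorem, it suffices to show that for each $\Phi$ the set
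\[S=\{p:\Phi(A_p)=Z\oplus\cmp Z\text{ for some }Z\notin\mathcal I\}\]
is nowhere dense.

Suppose that $S$ is dense in $[\sigma]$. Let $A^\sigma$ be the complement of
\[\{\langle\langle n,m\rangle,2\sigma(n)+Z_n(m)\rangle:n<|\sigma|,\ m\in\om\}.\]
Then $A^\sigma\in\mathcal I$, and $A_p\subseteq A^\sigma$ for all $p\in[\sigma]$. Given a finite $D\subseteq A^\sigma$, extend $\sigma$ by sufficiently many large entries. This gives a cylinder on which $D\subseteq A_p$, so $D\subseteq A_p$ for some $p\in S$. It follows that $\Phi(A^\sigma)$ is consistent.

Now take $p\in S\cap[\sigma]$, with $\Phi(A_p)=Z\oplus\cmp Z$. Then $\Phi(A^\sigma)=Z\oplus\cmp Z$, and so $Z\leq_TA^\sigma$. This contradicts $Z\notin\mathcal I$.
\end{proof}

\subsection{Quasi-Polish topology}

We treat all four examples together.

\begin{lemma}\label{lem:qP}
The spaces $\EE$, $\KK$, $\WW$, $\RR$ and their $\om$-powers are $T_1$ and effective quasi-Polish.
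\end{lemma}

\begin{proof}
Let $\xx$ be one of the four spaces. The following properties can be read off from the definitions. The sets $N_m(x)$ decrease with $m$ and have intersection $\{x\}$. If $y\in N_m(x)$, then $N_k(y)\subseteq N_m(x)$ for large $k$. Inclusion between these sets is decidable. In particular, they form a basis of a $T_1$ topology.

Call $m$ the \emph{rank} of the index of $N_m(x)$. Every decreasing sequence of basic sets with ranks tending to infinity is a neighborhood basis at some point. Indeed, call $\sigma$, $z_h$, $w_i$ and $j_t$ the \emph{added points} of the respective spaces, and regard $\{t\}\times[\sigma]$ as a cylinder. A basic subset of a cylinder is a cylinder. For an added point $x$, a basic subset of $N_m(x)$ is a cylinder or has the form $N_k(x)$. So the sequence eventually consists of cylinders, or of sets $N_m(x)$ for one added point $x$, or of sets $N_m(\infty)$. The assertion holds in each case.

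Given $p\in\om^\om$, put $V_{-1}=\xx$. The indices of rank at least $l$ of basic subsets of $V_{l-1}$ form an infinite decidable set; let $V_l$ be given by its $p(l)$-th element. Let $\rho(p)$ be the point at which $(V_l)_l$ is a neighborhood basis. The map $\rho$ is computable, since $\rho(p)\in\beta_e$ if and only if $V_l\subseteq\beta_e$ for some $l$.

The image of $[p\upto l]$ is exactly $V_{l-1}$. To see this, given $x\in V_{l-1}$, continue the sequence with sets containing $x$. The resulting point is $x$, because $\xx$ is $T_1$. Thus $\rho$ witnesses that $\xx$ is effective quasi-Polish, and its $\om$-power does the same for $\xx^\om$.
\end{proof}

The next category argument is related to the proof in \cite{KNP} that the indiscrete irrational extension is not a $G_\delta$-space.

\begin{theorem}\label{thm:noncototal}
The submetrizable space $\EE^\om$ is effective quasi-Polish and is not a countable union of $G_\delta$-spaces. It has a point of non-cototal degree.
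\end{theorem}

\begin{proof}
The first assertion is in Lemma \ref{lem:qP}. Refine the topology of $\EE$ by isolating each finite string, and call the resulting product topology on $\EE^\om$ the \emph{fine} topology. It is Polish, and category will refer to it. We show that every subspace $S\subseteq\EE^\om$ which is a $G_\delta$-space is meager.

Suppose not. Then there is a nonempty finely open basic box $O$ such that $S$ is nonmeager in every nonempty finely open subset of $O$. Choose a coordinate $n$ that $O$ does not restrict. The set $U=\{x:x(n)\in\om^\om\}$ is open in $\EE^\om$. Hence $S\cap U=S\cap\bigcup_jF_j$ for some closed sets $F_j\subseteq\EE^\om$.

Since $S\cap U\cap O$ is nonmeager, some $F_j$ includes a nonempty finely open box $O'\subseteq U\cap O$. We may assume that its $n$-th factor is a cylinder $[\sigma]$. Replace this factor by $\{\sigma\}$ to obtain a finely open box $O''\subseteq O$. As $\sigma$ lies in the $\EE$-closure of $[\sigma]$, we have $O''\subseteq F_j\setminus U$. But $S$ meets $O''$, contradicting $S\cap F_j\subseteq U$.

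It remains to cover the points of cototal degree by countably many $G_\delta$-spaces. If $\nb(x)\equiv_eB\leq_e\cmp B$, then for some operators $\Gamma,\Psi$ the point $x$ belongs to
\[S_{\Gamma,\Psi}=\{y:\nb(y)=\Gamma(\cmp{\Psi(\nb(y))})\}.\]
Within this subspace, $\beta_e$ is the union, over $\langle e,D\rangle\in\Gamma$, of the closed sets $\{y:D\cap\Psi(\nb(y))=\emptyset\}$. So every open subset of $S_{\Gamma,\Psi}$ is relatively $F_\sigma$.
\end{proof}

\section{Proofs for Section \ref{sec:further}}\label{sec:further-proofs}

\subsection{A criterion for quasi-minimality}

Generic points in powers of a countable space already appear in \cite{KNP,JG}. Since the spaces in $\TT$ are arbitrary, the set of inputs on which an operator produces one of their points may lack the Baire property. We handle this by first choosing a generic family of pairwise related inputs, and then choosing a member of that family.

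\begin{lemma}\label{lem:qm}
Let $\pi\colon\om^\om\to\xx$ be a computable injection, and let $\TT$ be countable. Let $\sim$ be a reflexive symmetric relation on $\om$ whose graph is connected, extended coordinatewise to sequences of equal length. Assume the following.
\begin{itemize}
\item[$(*)$] If $S$ is a dense subset of a cylinder, $\yy\in\TT$, and $f\colon\pi[S]\to\yy$ is continuous, then $f(\pi(p))=f(\pi(q))$ for all $p,q\in S$ with $p\sim q$.
\end{itemize}
Then some $\pi(p)$ has nonzero $\TT$-quasi-minimal degree.
\end{lemma}

\begin{proof}
For an operator $\Phi$, write $\Phi^p=\Phi(\nb(\pi(p)))$. The sets $\{p:e\in\Phi^p\}$ are uniformly c.e.\ open. Say that $\sigma$ \emph{accepts} $e$ if $e\in\Phi^p$ for all $p\in[\sigma]$, and \emph{rejects} $e$ if this holds for no $p\in[\sigma]$. Every string has an extension that \emph{decides} $e$, that is, accepts or rejects it. Two strings \emph{split} if one accepts a number that the other rejects.

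Call $\sigma$ \emph{stable} for $\Phi$ if no two of its extensions split. In that case, if $\sigma$ does not reject $e$, the strings accepting $e$ are dense above $\sigma$. So for comeager many $p\in[\sigma]$, the set $\Phi^p$ equals the c.e.\ set $\{e:\sigma\text{ does not reject }e\}$.

For $\yy\in\TT$, let $S_{\Phi,\yy}$ be the set of $p$ such that $\Phi^p$ is not c.e.\ and equals $\nb(y)$ for some $y\in\yy$. Call $\sigma$ \emph{critical} for $(\Phi,\yy)$ if $S_{\Phi,\yy}$ is dense in $[\sigma]$ and $\sigma$ has no stable extension. Every string has an extension that is critical, is stable, or has a cylinder disjoint from $S_{\Phi,\yy}$. Therefore the elements of $S_{\Phi,\yy}$ without a critical prefix form a meager set. Let $M$ be the union of these meager sets, together with the countably many $p$ for which $\nb(\pi(p))$ is c.e.

Give $\Lambda=\{(a,b):a\sim b\}$ the discrete topology. For $\lambda\in\Lambda^\om$ and $c\in2^\om$, let $\lambda_c(n)$ be the left component of $\lambda(n)$ if $c(n)=0$, and the right component otherwise. We always have $\lambda_c\sim\lambda_{c'}$. The map $(\lambda,c)\mapsto\lambda_c$ is continuous, and it is open because $\sim$ is reflexive. Hence the preimage of $M$ is meager.

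\begin{claim}
If $\sigma$ has no extension stable for $\Phi$, then
\[Z_{\Phi,\sigma}=\{(\lambda,c,c'):\lambda_c,\lambda_{c'}\in[\sigma]\text{ and }\Phi^{\lambda_c}=\Phi^{\lambda_{c'}}\}\]
is nowhere dense.
\end{claim}

Fix prefixes of $\lambda,c,c'$ of a common length at least $|\sigma|$. They determine prefixes $\alpha$ of $\lambda_c$ and $\alpha'$ of $\lambda_{c'}$, and we may assume that both extend $\sigma$. It suffices to find $\tau\sim\tau'$ such that $\alpha\fr\tau$ and $\alpha'\fr\tau'$ split. We can then avoid $Z_{\Phi,\sigma}$ by extending $\lambda$ with the pairs $(\tau(n),\tau'(n))$, $c$ with zeros, and $c'$ with ones.

Since $\alpha$ is not stable, two extensions of $\alpha$ of equal length split on some $e$. By connectedness, there are strings $\tau_0\sim\tau_1\sim\dots\sim\tau_k$ such that $\alpha\fr\tau_0$ accepts $e$ and $\alpha\fr\tau_k$ rejects it. After appending one suitable string to all the $\tau_i$, we may assume that every $\alpha\fr\tau_i$ and every $\alpha'\fr\tau_i$ decides $e$. Then two neighbors in the list
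\[\alpha\fr\tau_0,\ \alpha'\fr\tau_0,\ \alpha\fr\tau_1,\ \alpha'\fr\tau_1,\ \dots,\ \alpha\fr\tau_k\]
decide $e$ differently. This proves the claim.

By Fact \ref{fact:KU}, fix $\lambda$ such that $\{c:\lambda_c\in M\}$ is meager and each set in the claim has a meager section at $\lambda$. Let $\sigma$ be critical for $(\Phi,\yy)$. Put $S=S_{\Phi,\yy}\cap[\sigma]$ and $C=\{c:\lambda_c\in S\}$. The operator $\Phi$ induces a continuous map $\pi[S]\to\yy$. So $(*)$ gives $C\times C\subseteq(Z_{\Phi,\sigma})_\lambda$, and $C\times C$ is meager. If $C$ were nonmeager, Fact \ref{fact:KU} would give $c\in C$ at which the section of $C\times C$ is meager. That section is $C$ itself. Hence $C$ is meager.

Choose $c$ outside these countably many sets $C$, with $\lambda_c\notin M$. Then $p=\lambda_c$ lies in no $S_{\Phi,\yy}$, and $\nb(\pi(p))$ is not c.e.
\end{proof}

For $\xx\in\{\KK,\WW,\RR\}$ we apply the lemma to $\xx^\om$ as follows. Let $H\subseteq\xx$ be the countable subspace obtained by replacing each copy of $\om^\om$ with $H_0$. List $H$ without repetitions as $(h_k)_{k\in\om}$, with $\nb(h_k)$ uniformly computable. Then $\pi(p)=(h_{p(n)})_{n\in\om}$ is a computable injection with range $H^\om$. We regard $\sim$ as a relation on $H$.

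Call $S\subseteq H^\om$ \emph{thick} if every finite sequence from $H$ has an extension in $S$. A thick set is dense in $H^\om$. Deleting the first $|\sigma|$ coordinates is a homeomorphism from $\pi[[\sigma]]$ onto $H^\om$. So it suffices to verify $(*)$ for continuous maps on thick subsets of $H^\om$.

In the next three proofs, effective quasi-Polishness comes from Lemma \ref{lem:qP}. The axioms $T_2$ and $T_{2.5}$ pass from a space to its powers.

\subsection{$T_1$-degrees which are $T_2$-quasi-minimal}

\begin{theorem}\label{thm:T1}
The space $\KK^\om$ is effective quasi-Polish and $T_1$. For every countable collection $\TT$ of $T_2$ spaces, there is a nonzero $\TT$-quasi-minimal $\KK^\om$-degree.
\end{theorem}

\begin{proof}
For $a,b\in H$, let $a\sim b$ mean that every neighborhood of $a$ in $H$ meets every neighborhood of $b$ in $H$. For each $h\in H_0$ we have $h\sim z_h\sim0^\om$, so the graph of $\sim$ is connected.

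Let $S$ be thick, and let $x,y\in S$ with $x\sim y$. Any basic neighborhoods of $x$ and $y$ in $H^\om$ have a nonempty open intersection, which meets $S$. So $x$ and $y$ have no disjoint neighborhoods in $S$. Every continuous map from $S$ to a Hausdorff space therefore identifies them. Apply Lemma \ref{lem:qm}.
\end{proof}

\subsection{$T_2$-degrees which are $T_{2.5}$-quasi-minimal}

\begin{theorem}\label{thm:T2}
The space $\WW^\om$ is effective quasi-Polish and $T_2$. For every countable collection $\TT$ of $T_{2.5}$ spaces, there is a nonzero $\TT$-quasi-minimal $\WW^\om$-degree.
\end{theorem}

\begin{proof}
Associate $\{f\}$ with $f\in\om^\om$, and $\{\sigma_i\fr(2i),\tau_i\fr(2i+1)\}$ with $w_i$. These are pairwise disjoint finite subsets of the Hausdorff space $\EE$. On $\om^\om$, the set $N_m(x)$ agrees with the union of the $m$-th neighborhoods of the points associated with $x$. So distinct $x,y\in\WW$ have $N_m(x)\cap N_m(y)=\emptyset$ for large $m$, and $\WW$ is Hausdorff.

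Any two nonempty open subsets of $H$ include $H_0\cap[\sigma_i]$ and $H_0\cap[\tau_i]$, respectively, for some $i$. Both closures then contain $w_i$. Consequently, the closures of two nonempty basic open sets $U,V\subseteq H^\om$ both contain all extensions of some finite sequence.

If $S$ is thick, it therefore has a point in $\overline U\cap\overline V$. As $S$ is dense, this point lies in the closures of $U\cap S$ and $V\cap S$. So every continuous map from $S$ to a $T_{2.5}$ space is constant. Apply Lemma \ref{lem:qm} with all pairs related.
\end{proof}

\subsection{$T_{2.5}$-degrees which are submetrizable-quasi-minimal}

\begin{lemma}\label{lem:R}
The space $\RR$ is $T_{2.5}$, and every continuous real function on its subspace $H$ is constant.
\end{lemma}

\begin{proof}
The set $O_m=\bigcup_{|t|<m}(B_t\cup\{j_t\})$ is open and disjoint from $N_m(\infty)$. Hence
\[\overline{O_m}\cap N_m(\infty)=\emptyset,\qquad\overline{N_{m+1}(\infty)}\subseteq\RR\setminus O_{m+1}\subseteq N_m(\infty).\]
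Every point of $\RR^\circ=\RR\setminus\{\infty\}$ lies in some $O_m$, so it is separated from $\infty$ by closed neighborhoods.

For $t\in T$, let $E_t=\{j_t\}\cup B_t\cup\{j_{t*\sigma}:\sigma\neq\langle\rangle\}$. This is a copy of $\EE$, with $j_t$ in the role of $\langle\rangle$ and $j_{t*\sigma}$ in the role of $\sigma$. The sets $E_t$ form a locally finite closed cover of $\RR^\circ$. Their only overlaps are $E_t\cap E_{t*\sigma}=\{j_{t*\sigma}\}$.

Define $r_t\colon\RR^\circ\to E_t$ to be the identity on $E_t$, constantly $j_{t*\sigma}$ on $E_u$ when $u$ extends $t*\sigma$, and constantly $j_t$ on every other $E_u$. These definitions agree on overlaps, so $r_t$ is continuous. The maps $r_t$ separate points. Indeed, $r_t^{-1}\{x\}=\{x\}$ for $x\in B_t$, and also for $x=j_t$ when $t$ is empty. For $t=s*\sigma$, we have $r_s^{-1}\{j_t\}\cap r_t^{-1}\{j_t\}=\{j_t\}$.

Let $x\neq y$ be points of $\RR^\circ$. Composing a suitable $r_t$ with the injection $\iota$ of Example \ref{exa:E}, we obtain a partition of $\RR^\circ$ into open sets $U\ni x$ and $V\ni y$. Choose $m$ with $x,y\in O_m$. The closures of $U\cap O_m$ and $V\cap O_m$ omit $\infty$, so they lie in $U$ and $V$, respectively. Thus $\RR$ is $T_{2.5}$.

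Now let $f\colon H\to\mathbb R$ be continuous. Let $x\in H$, let $I$ be an open interval containing $f(x)$, and put $G=f^{-1}[I]$. Being nonempty and open in $H$, the set $G$ meets some $B_s$. By continuity at a point of $G\cap B_s$, there are a closed interval $I'\subseteq I$ and a nonempty string $\sigma$ such that $f$ maps $H\cap(\{s\}\times[\sigma])$ into $I'$. The closure of this subset of $H$ contains $j_{s*\sigma}$. Hence $j_{s*\sigma}\in G$, and so $G$ meets $B_{s*\sigma}$.

Repeating the argument, we see that $G$ meets every $N_m(\infty)$. Thus $f(\infty)\in\overline I$. Since $I$ was arbitrary, $f(x)=f(\infty)$.
\end{proof}

\begin{theorem}\label{thm:T25}
The space $\RR^\om$ is effective quasi-Polish and $T_{2.5}$. For every countable collection $\TT$ of submetrizable spaces, there is a nonzero $\TT$-quasi-minimal $\RR^\om$-degree.
\end{theorem}

\begin{proof}
The space is $T_{2.5}$ by Lemma \ref{lem:R}. Continuous real functions separate the points of a submetrizable space. By Lemma \ref{lem:qm}, with all pairs related, it therefore suffices to show that every continuous real function $f$ on a thick set $S\subseteq H^\om$ is constant.

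By Fact \ref{fact:ext}, extend $f$ continuously to a $G_\delta$ set $G\supseteq S$ of $H^\om$. Then $\pi^{-1}[G]$ is a dense $G_\delta$ subset of Baire space. For strings $\alpha,\alpha'$ of equal length, the set $\{\alpha\fr q:\pi(\alpha'\fr q)\notin G\}$ is thus meager. Hence there is $x\in H^\om$ such that the set $F$ of all finite modifications of $x$ is included in $G$.

Varying one coordinate of a point of $F$ gives a continuous map $H\to F$. Its composite with $f$ is constant by Lemma \ref{lem:R}. So $f$ is constant on $F$. As $F$ is dense in $G$, the function $f$ is constant on $G$.
\end{proof}

\subsection{Cototal degrees which are not quasi-Polish $T_1$}

\begin{theorem}\label{thm:sober}
For every countable collection $\TT$ of sober $T_1$ spaces, there is a nonzero $\TT$-quasi-minimal cylinder-cototal degree. In particular, no quasi-Polish $T_1$ space realizes all cototal degrees.
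\end{theorem}

\begin{proof}
Let $\pi$ be the identity map from Baire space to the cocylinder space. Let $S$ be a dense subset of $[\sigma]$ in the Baire topology. A basic open set of the cocylinder space has the form $\om^\om\setminus\bigcup_{\tau\in D}[\tau]$ with $D$ finite. If it meets $S$, then $D$ contains no prefix of $\sigma$, so the set includes $[\sigma\fr k]$ for all large $k$. Hence $\pi[S]$ is irreducible.

The closure of a continuous image of an irreducible space is irreducible. In a sober $T_1$ space, it is therefore a singleton. So Lemma \ref{lem:qm} applies with all pairs related. The last assertion follows because quasi-Polish spaces are sober and cylinder-cototal degrees are cototal.
\end{proof}

\section{Open Questions}

Chains give the graph-cototal degrees, while unrestricted closed covers give all cototal degrees. The proof of Theorem \ref{thm:two} uses more than the fact that each point lies in at most two terms of a chain.

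\begin{question}
Does Theorem \ref{thm:char} remain true if chains are replaced by sequences in which no point belongs to three terms?
\end{question}

Theorems \ref{thm:cont} and \ref{thm:noncototal} leave an intermediate case.

\begin{question}
Does every point of an effective quasi-Polish, computably $G_\delta$ space have graph-cototal degree?
\end{question}

\end{document}
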